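\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks[4]
\def\ra{\rangle}
\def\la{\langle}
\def\tr{\mathrm{tr}}
\def\U{\mathcal{U}}
\def\I{\mathbb{I}}

\begin{document}

\title{Asymptotically optimal entropic uncertainty relations with many quantum memories for mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the outcomes of $d+1$ mutually unbiased bases in dimension $d$ be guessed by several parties with separate quantum memories. The known state-independent bounds on the total conditional von Neumann entropy come from pairs of bases and stop at $\frac{d+1}{2}\log d$. We prove the bound $N\log(N/2e)$, where $N$ is the number of bases not assigned to the party with the most bases. For every assignment, this is within $2.45d$ bits of the true minimum. A weighted version includes the conditional entropies between the measured system and the memories, and is optimal to the same accuracy. With one memory per basis, the average uncertainty exceeds $\log d-1.30$ bits, which asymptotically doubles the previous bound. In this case we obtain a strict improvement in every dimension, including qubits.
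\end{abstract}

\maketitle

\section{Introduction}

No quantum state makes the outcomes of two complementary measurements predictable at once. Following Deutsch~\cite{deutsch} and Kraus~\cite{kraus}, Maassen and Uffink~\cite{mu} expressed this as $H(M_1)+H(M_2)\geqslant\log d$ for two mutually unbiased bases (MUBs) in dimension $d$. Here $H$ is the Shannon entropy and $\log=\log_2$. A complete set of $d+1$ MUBs (CMUBs) obeys a much stronger entropic uncertainty relation (EUR)~\cite{ivanovic,sanchez},
\begin{equation}\label{sanchez}
\sum_{i=1}^{d+1}H(M_i)\geqslant(d+1)\log\frac{d+1}{2}.
\end{equation}
The uncertainty per basis is thus almost $\log d$, while pairs of bases guarantee only half of that. Wu, Yu and M{\o}lmer~\cite{wym} obtained the bound $m\log\frac{md}{m+d-1}$ for any $m$ MUBs.

An observer may also hold a quantum memory correlated with the measured system $A$. For two MUBs, the quantum-memory-assisted EURs (QMA-EURs) of Renes and Boileau~\cite{renes} and Berta \textit{et al.}~\cite{berta} read
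\begin{align}
S(M_1|B)+S(M_2|B)&\geqslant\log d+S(A|B),\label{bi}\\
S(M_1|B)+S(M_2|C)&\geqslant\log d.\label{tri}
\end{align}
Here $S(A|B)=S(\rho^{AB})-S(\rho^B)$, and $S(M|B)\geqslant0$ is the same quantity after $M$ has been measured on $A$. For CMUBs and a single memory, Berta, Coles and Wehner~\cite{bcw} found an exact relation for the conditional collision entropy.

Relations for many measurements and many memories were developed by Wu, Ye and Wang~\cite{wu}, Zhang and Fei~\cite{zf}, Xu \textit{et al.}~\cite{xu} and Yao and Wang~\cite{yao}. The measurements are divided into disjoint non-empty sets $\mathbf S_1,\dots,\mathbf S_n$ of sizes $m_1,\dots,m_n$, and one studies
\begin{equation}
\U=\sum_{t=1}^n\sum_{M_i\in\mathbf S_t}S(M_i|B_t).
\end{equation}
For CMUBs, Theorem~1 of Zhang, Xu, Wu and Fei~\cite{source} is equivalent to $\U\geqslant\max\{\mathcal B_1,\mathcal B_2\}$, with
\begin{align}
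\mathcal B_1&=\frac{d+1}{2}\log d+\sum_t\frac{m_t(m_t-1)}{2d}S(A|B_t),\label{B1}\\
\mathcal B_2&=L_{CMUBs}-\sum_t\sum_{M_i\in\mathbf S_t}\mathcal I(M_i:B_t).\label{B2}
\end{align}
The term $L_{CMUBs}$ is the purity-dependent lower bound of S\'anchez-Ruiz~\cite{sanchez} on $\sum_iH(M_i)$, and $\mathcal I(M_i:B_t)=H(M_i)-S(M_i|B_t)$ is the Holevo quantity. For qubits, the same authors later replaced $L_{CMUBs}$ by $2+S(A)$ and kept $\mathcal B_1$~\cite{angular}.

The two bounds are of different kinds. The difference $\U-\mathcal B_2$ depends only on $\rho^A$. Evaluating $\mathcal B_2$ therefore amounts to evaluating $\U$, and it does not tell us how far the memories can lower $\U$. That question is addressed by $\mathcal B_1$, which is a sum of the relations (\ref{bi}) and (\ref{tri}). Such sums cannot give a state-independent bound above $\frac{d+1}{2}\log d$. To our knowledge, no larger bound was known for any $d$ or $n$.

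In this work we show that the strength of (\ref{sanchez}) survives when the memories are separate. We derive QMA-EURs without Holevo quantities, and we determine the best constant in bounds of the form (\ref{B1}) up to $O(d)$ for every partition. Our bounds improve on $\mathcal B_1$. We do not claim that they exceed $\mathcal B_2$ for a state whose Holevo quantities are already known, and $\mathcal B_2$ can always be retained in a maximum.

\section{QMA-EURs for MUBs with many memories}

Let $M_1,\dots,M_m$ be MUBs in any dimension $d\geqslant2$. Their rank-one projectors $P^i_x$ satisfy $\tr(P^i_xP^j_y)=1/d$ for $i\neq j$. CMUBs correspond to $m=d+1$ and exist when $d$ is a prime power.

Alice and Bob$_1,\dots,$ Bob$_n$ share a state $\rho$ on $AB_1\cdots B_n$, with memories of arbitrary finite dimension. When Alice measures $M_i\in\mathbf S_t$, Bob$_t$ is told $i$ and has to guess the outcome. We write $t(i)$ for this $t$, $U_i=S(M_i|B_{t(i)})$, and $\la\cdot\ra$ for expectations in $\rho$.

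Our approach is to bound hypothesis tests first and then integrate. As in monogamy-of-entanglement games~\cite{tfkw}, we use the fact that operators on different memories commute. To exploit it, define a bilinear product that reverses the order of the memory factors only,
\begin{equation}
(a\otimes b)\star(a'\otimes b')=aa'\otimes b'b,
\end{equation}
where $a,a'$ act on $A$ and $b,b'$ act on $B_1\cdots B_n$.

\begin{lemma}\label{lem1}
Every Hermitian operator $X$ on $AB_1\cdots B_n$ satisfies $|\la X\star X\ra|\leqslant\la\tr_AX^2\ra$.
\end{lemma}

\textit{Proof.} Write $X=\sum_{k,l}|k\ra\la l|\otimes X_{kl}$, so that $X_{kl}^\dagger=X_{lk}$. Let $\sum_k|k\ra\otimes|\psi_k\ra$ be a purification of $\rho$. Then
\begin{align*}
\la X\star X\ra&=\sum_{j,k,l}\la\psi_k|X_{lj}X_{kl}|\psi_j\ra\\
&=\sum_{j,k,l}\la X_{jl}\psi_k|X_{kl}\psi_j\ra .
\end{align*}
By the Cauchy--Schwarz inequality, the modulus is at most $\sum_{j,k,l}\|X_{jl}\psi_k\|^2=\sum_{j,l}\la X_{lj}X_{jl}\ra=\la\tr_AX^2\ra$. $\Box$

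For a probability vector $(\lambda_1,\dots,\lambda_m)$, consider the states
\begin{equation}
\begin{aligned}
\tau&=\bigoplus_{i,x}\lambda_i\,\tr_A\big[(P^i_x\otimes\I)\rho^{AB_{t(i)}}\big],\\
\omega&=\bigoplus_{i,x}\frac{\lambda_i}{d}\,\rho^{B_{t(i)}}.
\end{aligned}
\end{equation}
They satisfy $\tau\leqslant d\omega$, and their relative entropy is
\begin{equation}\label{D}
D(\tau\|\omega)=\log d-\sum_i\lambda_iU_i .
\end{equation}
A test is an operator $0\leqslant T\leqslant\I$. We put $p=\tr(\tau T)$ and $q=\tr(\omega T)$, so that $p\leqslant dq$.

\begin{lemma}\label{lem2}
Let $\Lambda_t=\sum_{M_i\in\mathbf S_t}\lambda_i$, $\Lambda=\max_t\Lambda_t$ and $\kappa=2+2(d-1)\max_i\lambda_i$. Every test satisfies
\begin{equation}\label{testa}
p^2\leqslant\Lambda p+\kappa q.
\end{equation}
If all $m_t=1$ and all $\lambda_i=1/m$, then also
\begin{equation}\label{testb}
(p-q)^2\leqslant\frac{d-1}{m}\,q(1-q).
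\end{equation}
\end{lemma}

\textit{Proof.} Only the diagonal blocks $T^i_x$ of $T$ matter. They act on $B_{t(i)}$ and obey $0\leqslant T^i_x\leqslant\I$. Define
\begin{equation*}
G_i=\sum_xP^i_x\otimes T^i_x,\qquad R_i=\frac1d\sum_xT^i_x,
\end{equation*}
which both lie between $0$ and $\I$, and
\begin{equation*}
K_i=G_i-R_i=\sum_xP^i_x\otimes(T^i_x-R_i).
\end{equation*}
With $q_i=\la R_i\ra$ we have $p=\sum_i\lambda_i\la G_i\ra$ and $q=\sum_i\lambda_iq_i$.

Since $\sum_x(T^i_x-R_i)=0$, we have $\tr_AK_i=0$. Together with unbiasedness, the same identity gives $\tr_A(K_iK_j)=0$ for $i\neq j$. Moreover, $\tr_AK_i^2=\sum_x(T^i_x)^2-dR_i^2\leqslant d(R_i-R_i^2)$. Hence $K=\sum_i\lambda_iK_i$ satisfies
\begin{equation}\label{v}
\begin{aligned}
v:=\la\tr_AK^2\ra&=\sum_i\lambda_i^2\la\tr_AK_i^2\ra\\
&\leqslant d\sum_i\lambda_i^2q_i(1-q_i).
\end{aligned}
\end{equation}

Let $\hat G_t=\sum_{M_i\in\mathbf S_t}\lambda_iG_i$, and define $\hat R_t$ and $\hat K_t$ in the same way. As $0\leqslant\hat G_t\leqslant\Lambda_t\I$,
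\begin{equation}\label{square}
p^2\leqslant\Big\la\Big(\sum_t\hat G_t\Big)^2\Big\ra\leqslant\Lambda p+\sum_{s\neq t}\la\hat G_s\hat G_t\ra .
\end{equation}
We expand the cross terms as
\begin{equation*}
\hat G_s\hat G_t=\hat K_s\hat K_t+\hat G_s\hat R_t+\hat R_s\hat G_t-\hat R_s\hat R_t .
\end{equation*}
For $s\neq t$, the operator $\hat R_t$ acts only on $B_t$, so it commutes with $\hat G_s$ and $\hat R_s$. Thus $\hat R_s\hat R_t\geqslant0$ and $\hat G_s\hat R_t\leqslant\Lambda_s\hat R_t$. Summed over $s\neq t$, the last three terms contribute at most
\begin{equation}\label{cross1}
2\sum_t(1-\Lambda_t)\la\hat R_t\ra\leqslant2\sum_i\lambda_i(1-\lambda_i)q_i .
\end{equation}
For $s\neq t$ the memory factors of $\hat K_s$ and $\hat K_t$ commute, so $\hat K_s\hat K_t=\hat K_s\star\hat K_t$. Since $\sum_t\la\tr_A\hat K_t^2\ra=v$, Lemma~\ref{lem1} gives
\begin{equation}\label{cross2}
\sum_{s\neq t}\la\hat K_s\hat K_t\ra=\la K\star K\ra-\sum_t\la\hat K_t\star\hat K_t\ra\leqslant2v .
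\end{equation}
By (\ref{v}), (\ref{cross1}) and (\ref{cross2}), the cross terms in (\ref{square}) sum to at most $2\sum_i\lambda_i[1+(d-1)\lambda_i]q_i\leqslant\kappa q$. This proves (\ref{testa}).

Now let all $m_t=1$. Then $K_i\star K_j=K_iK_j$ for $i\neq j$, as above. The same holds for $i=j$, because the $P^i_x$ are orthogonal projectors. Hence $X=K+\eta\I$ satisfies $X\star X=X^2$ for every real $\eta$, and Lemma~\ref{lem1} yields
\begin{equation*}
(p-q+\eta)^2\leqslant\la X^2\ra\leqslant v+d\eta^2 .
\end{equation*}
The choice $\eta=(p-q)/(d-1)$ gives $(p-q)^2\leqslant\frac{d-1}{d}v$. For $\lambda_i=1/m$, (\ref{v}) and concavity give $v\leqslant\frac dmq(1-q)$, which proves (\ref{testb}). $\Box$

To pass from tests to entropies we use Frenkel's integral formula~\cite{frenkel}, in the form given by Hirche and Tomamichel~\cite{ht}. For states with $\operatorname{supp}\tau\subseteq\operatorname{supp}\omega$,
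\begin{equation}\label{frenkel}
D(\tau\|\omega)=\int_0^\infty\frac{\tr(\tau-\gamma\omega)_+-(1-\gamma)_+}{\gamma\ln2}\,d\gamma,
\end{equation}
where the subscript $+$ denotes the positive part. The next lemma is a direct consequence. A related rewriting of (\ref{frenkel}) appears in Ref.~\cite{rld}.

\begin{lemma}\label{lem3}
Let $y$ be an integrable function on $[0,1]$ that is positive almost everywhere, with $\log y$ integrable. If every test satisfies $q\geqslant\int_0^py(u)\,du$, then
\begin{equation}
D(\tau\|\omega)\leqslant-\int_0^1\log y(u)\,du .
\end{equation}
\end{lemma}

\textit{Proof.} We have
\begin{equation*}
\tr(\tau-\gamma\omega)_+=\max_T(p-\gamma q)\leqslant\int_0^1(1-\gamma y(u))_+\,du .
\end{equation*}
Insert this into (\ref{frenkel}) and use
\begin{equation*}
\int_0^\infty\frac{(1-\gamma y)_+-(1-\gamma)_+}{\gamma}\,d\gamma=-\ln y .
\end{equation*}
For fixed $y$ the last integrand has constant sign, so Fubini's theorem applies. $\Box$

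We can now state the main relation. Choose weights $w_t\in[0,1]$, with $w_t=1$ whenever $m_t=1$, and put
\begin{equation}
W=\sum_tm_tw_t,\qquad N=W-\max_tm_tw_t .
\end{equation}

\begin{theorem}\label{thm1}
For any $m$ MUBs, any partition among $n$ memories and any such weights,
\begin{equation}\label{main}
\begin{aligned}
\U\geqslant{}&\sum_t\frac{m_t(1-w_t)}{2}\big[\log d+S(A|B_t)\big]\\
&+N\log\frac{Nd}{e(m+d-1)} .
\end{aligned}
\end{equation}
The last term is read as $0$ if $N=0$. For CMUBs it equals $N\log\frac{N}{2e}$.
\end{theorem}

\textit{Proof.} If $m_t\geqslant2$, summing (\ref{bi}) over the pairs in $\mathbf S_t$ gives $\sum_{M_i\in\mathbf S_t}U_i\geqslant\frac{m_t}{2}[\log d+S(A|B_t)]$. Multiplying by $1-w_t$ and summing over $t$, we obtain
\begin{equation}\label{split}
\begin{aligned}
\U\geqslant{}&\sum_t\frac{m_t(1-w_t)}{2}\big[\log d+S(A|B_t)\big]\\
&+\sum_iw_{t(i)}U_i .
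\end{aligned}
\end{equation}
The last sum is non-negative, so we may assume $N>0$. Take $\lambda_i=w_{t(i)}/W$ in Lemma~\ref{lem2}. Then $1-\Lambda=N/W$ and $\kappa W\leqslant2(W+d-1)\leqslant2(m+d-1)$.

For $p\leqslant\Lambda$ we use $q\geqslant p/d$. For $p=\Lambda+u$ with $u>0$ we claim that
\begin{equation*}
q\geqslant\frac\Lambda d+\frac{u^2}{\kappa}.
\end{equation*}
If $u\leqslant\kappa/d$, this follows from $q\geqslant(\Lambda+u)/d$. If $u>\kappa/d$, it follows from (\ref{testa}), which reads $q\geqslant(\Lambda u+u^2)/\kappa$.

Lemma~\ref{lem3} therefore applies with $y(p)=1/d$ for $p\leqslant\Lambda$ and $y(p)=2(p-\Lambda)/\kappa$ for $p>\Lambda$. It gives
\begin{equation*}
D(\tau\|\omega)\leqslant\Lambda\log d+(1-\Lambda)\log\frac{e\kappa}{2(1-\Lambda)} .
\end{equation*}
By (\ref{D}),
\begin{equation*}
\sum_iw_{t(i)}U_i\geqslant N\log\frac{2Nd}{e\kappa W}\geqslant N\log\frac{Nd}{e(m+d-1)} .
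\end{equation*}
Substitution into (\ref{split}) proves (\ref{main}). $\Box$

Two choices of weights are of special interest for CMUBs. Taking all $w_t=1$ gives the state-independent relation
\begin{equation}\label{indep}
\U\geqslant N\log\frac{N}{2e},\qquad N=d+1-\max_tm_t .
\end{equation}
Taking
\begin{equation}\label{wsource}
w_t=\frac{d+1-m_t}{d}
\end{equation}
reproduces the coefficients of $S(A|B_t)$ in (\ref{B1}). The first line of (\ref{main}) is then $\mathcal B_1-\frac W2\log d$, so that
\begin{equation}\label{gamma}
\U\geqslant\mathcal B_1+\Gamma,\qquad\Gamma=N\log\frac{N}{2e}-\frac W2\log d .
\end{equation}

The next theorem shows that none of these bounds can be raised by more than $O(d)$. Let $C(w)$ be the largest constant that can replace the last term of (\ref{main}) for all states and all memory dimensions.

\begin{theorem}\label{thm2}
For any CMUBs, any partition and any weights as above,
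\begin{equation}
N\log d-d\log(2e)\leqslant C(w)\leqslant N\log d .
\end{equation}
If $N\leqslant W/2$, then $C(w)=N\log d$.
\end{theorem}

\textit{Proof.} The function $x\log(2ed/x)$ increases on $(0,d]$, and $N\leqslant d$. Hence $N\log\frac N{2e}\geqslant N\log d-d\log(2e)$, and the lower bound follows from Theorem~\ref{thm1}.

Let $s$ maximize $m_sw_s$. Take $AB_s$ maximally entangled and all other memories trivial. Then $U_i=0$ for $M_i\in\mathbf S_s$ and $U_i=\log d$ otherwise. Also $S(A|B_s)=-\log d$, and $S(A|B_t)=\log d$ for $t\neq s$. For this state $\U$ exceeds the first line of (\ref{main}) by exactly $N\log d$, which proves the upper bound.

If $N\leqslant W/2$, then $N/m_s\leqslant w_s$. For $M_i\in\mathbf S_s$ and $M_j\notin\mathbf S_s$, multiply the relation $U_i+U_j\geqslant\log d$ from (\ref{tri}) by $w_{t(j)}/m_s$. Summing over $i$ and $j$ gives $\sum_iw_{t(i)}U_i\geqslant N\log d$, and (\ref{split}) finishes the proof. $\Box$

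In particular, since $\log(2e)<2.45$, the minimum total uncertainty for every partition is
\begin{equation}
\inf_\rho\,\U=\big(d+1-\max_tm_t\big)\log d-\theta d,
\end{equation}
with $0\leqslant\theta<2.45$.

When every basis has its own memory, (\ref{testb}) gives a better constant. Let $g(x)=(x+1)\log(x+1)-x\log x$ and
\begin{equation}
F(r)=\log r+g\Big(\frac{r-1}{2}\Big).
\end{equation}
This function is increasing for $r\geqslant1$.

\begin{theorem}\label{thm3}
For any $m$ MUBs and $m$ memories, with $r=\sqrt{(m+d-1)/m}$,
\begin{equation}\label{single}
\begin{aligned}
\sum_{i=1}^mS(M_i|B_i)&\geqslant m\big[\log d-F(r)\big]\\
&\geqslant m\log\frac{2md}{e(m+d-1)} .
\end{aligned}
\end{equation}
\end{theorem}

\textit{Proof.} Take $\lambda_i=1/m$ and put $\chi=(d-1)/m=r^2-1$. By (\ref{testb}), $q$ is at least the smaller root $\varphi(p)$ of $(p-q)^2=\chi q(1-q)$. This root has the parametrization
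\begin{equation*}
p=\frac{\chi(1+\xi)}{\xi^2+\chi},\qquad\varphi=\frac{\chi}{\xi^2+\chi},
\end{equation*}
in which $p$ increases from $0$ to $1$ as $\xi$ decreases from $\infty$ to $\chi$. Its inverse slope is
\begin{equation*}
Z=\frac{1}{\varphi'(p)}=\frac{\xi^2+2\xi-\chi}{2\xi}.
\end{equation*}
We have $Z=r^2/2$ at $p=1$, and $p\ln Z\to0$ as $p\to0$. Furthermore,
\begin{equation*}
\frac pZ\frac{dZ}{d\xi}=\frac{\chi(1+\xi)}{\xi(\xi^2+2\xi-\chi)}=J'(\xi),
\end{equation*}
where
\begin{equation}\label{J}
J(\xi)=\ln\frac{\sqrt{\xi^2+2\xi-\chi}}{\xi}+\frac r2\ln\frac{\xi+1-r}{\xi+1+r}
\end{equation}
vanishes at infinity. Integration by parts gives
\begin{align*}
\int_0^1\ln Z\,dp&=\ln\frac{r^2}{2}-J(\chi)\\
&=\ln\frac r2+\frac{r+1}{2}\ln(r+1)\\
&\quad-\frac{r-1}{2}\ln(r-1)=F(r)\ln2 .
\end{align*}
Lemma~\ref{lem3} with $y=\varphi'$ and (\ref{D}) prove the first inequality. The second follows from concavity of the logarithm, since
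\begin{equation*}
g\Big(\frac{r-1}{2}\Big)=\int_{(r-1)/2}^{(r+1)/2}\log(eu)\,du\leqslant\log\frac{er}{2}.\quad\Box
\end{equation*}

The last bound in (\ref{single}) is the memoryless bound of Ref.~\cite{wym} minus $\log(e/2)<0.45$ bits per basis. For CMUBs it reads
\begin{equation}
\sum_{i=1}^{d+1}S(M_i|B_i)\geqslant(d+1)\log\frac{d+1}{e},
\end{equation}
which is (\ref{sanchez}) with $2$ replaced by $e$.

We now compare these results with (\ref{B1}) for CMUBs and different numbers of memories. All decimal values below are rounded evaluations of the stated formulas.

\subsection{One and two quantum memories}

With the weights (\ref{wsource}), we have $W=N=0$ for $n=1$. For $n=2$ we have $m_1w_1=m_2w_2$, so $N=W/2$. In both cases Theorem~\ref{thm2} shows that the constant in $\mathcal B_1$ is exactly optimal.

For $n\geqslant3$ this is no longer the situation. Every $s$ satisfies
\begin{equation*}
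m_sw_s=\sum_{t\neq s}\frac{m_sm_t}{d}<\sum_{t\neq s}m_tw_t,
\end{equation*}
so $N>W/2$. The optimal constant then differs from that of $\mathcal B_1$ by $(N-\frac W2)\log d-O(d)$.

\subsection{Three quantum memories}

\textit{Example 1.} Suppose that $3$ divides $d+1$ and each Bob is responsible for one third of the bases. Relation (\ref{indep}) becomes
\begin{equation}
\U\geqslant\frac23(d+1)\log\frac{d+1}{3e}.
\end{equation}
The coefficient $\frac23$ is optimal, whereas pairs of bases give $\frac12$. The gain here requires a large dimension, and $d\geqslant(3e)^4\approx4.4\times10^3$ suffices. In (\ref{gamma}) we get $\Gamma=\frac19d\log d-O(d)$. For $n$ sets of equal size, the factor $\frac19$ becomes $\frac{(n-1)(n-2)}{2n^2}$.

For a qubit and three memories, the state-independent bound in Refs.~\cite{wu,zf,source,angular} is $3/2$. We improve it by combining (\ref{frenkel}) with the uncertainty relation for anticommuting observables~\cite{ww}. Let $h$ denote the binary entropy, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli operators.

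\begin{theorem}\label{thm4}
For every state of a qubit $A$ and three memories,
\begin{equation}
\sum_{i=1}^3S(\sigma_i|B_i)\geqslant3-3h\Big(\frac12-\frac1{\sqrt6}\Big)>1.67 .
\end{equation}
\end{theorem}

\textit{Proof.} Take $\lambda_i=1/3$, and put $\rho_i=\rho^{B_i}$ and $\Delta_i=\tr_A[(\sigma_i\otimes\I)\rho^{AB_i}]$. The blocks of $\tau$ are $(\rho_i\pm\Delta_i)/6$ and those of $\omega$ are $\rho_i/6$. The integrand of (\ref{frenkel}) vanishes for $\gamma\geqslant2$. For $\gamma=1+z$ with $|z|\leqslant1$, we have $\tr(\tau-\gamma\omega)_+=\frac12[f(z)-z]$, where
\begin{equation*}
f(z)=\frac16\sum_i\big(\|\Delta_i+z\rho_i\|_1+\|\Delta_i-z\rho_i\|_1\big).
\end{equation*}
We claim that
\begin{equation}\label{fz}
f(z)\leqslant\sqrt{(1+2z^2)/3}.
\end{equation}

Choose Hermitian unitaries $V_i^\pm$ on $B_i$ with $\tr[V_i^\pm(\Delta_i\pm z\rho_i)]=\|\Delta_i\pm z\rho_i\|_1$. Define
\begin{equation*}
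a_i=\sigma_i\otimes\frac{V_i^++V_i^-}{2},\qquad b_i=\I\otimes\frac{V_i^+-V_i^-}{2}.
\end{equation*}
Then $f(z)=\frac13\sum_i\la a_i+zb_i\ra$ and $a_i^2+b_i^2=\I$. Each $a_i$ anticommutes with $b_i$ and with $a_j$ for $j\neq i$, and it commutes with $b_j$ for $j\neq i$. Hence the $a_i^2$ commute with all $a_j$ and $b_j$. It thus suffices to bound $\frac13\sum_i\la a_i+zb_i\ra$ for states on a joint eigenspace of the $a_i^2$.

On such a space, $a_i^2=c_i^2\I$ and $b_i^2=s_i^2\I$ with $c_i^2+s_i^2=1$. Put $\alpha_i=\la a_i\ra/c_i$ and $\beta_i=\la b_i\ra/s_i$, with the value $0$ if the denominator vanishes. Anticommuting Hermitian unitaries $O_k$ satisfy $\sum_k\la O_k\ra^2\leqslant1$, because $(\sum_kx_kO_k)^2=\sum_kx_k^2\,\I$ for real $x_k$. Therefore $\sum_i\alpha_i^2\leqslant1$ and $\alpha_i^2+\beta_i^2\leqslant1$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\la a_i+zb_i\ra\leqslant\sqrt{\alpha_i^2+z^2\beta_i^2}\leqslant\sqrt{z^2+(1-z^2)\alpha_i^2}.
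\end{equation*}
Averaging over $i$ and using concavity proves (\ref{fz}).

Finally, build $\tau_*$ and $\omega_*$ in the same way from three copies of the pair
\begin{equation*}
\rho_*=\frac12\Big(\I+\sqrt{\tfrac23}\,\sigma_3\Big),\qquad\Delta_*=\frac{\sigma_1}{2\sqrt3}.
\end{equation*}
For this pair, (\ref{fz}) is an equality for all $|z|\leqslant1$. So (\ref{frenkel}) gives $D(\tau\|\omega)\leqslant D(\tau_*\|\omega_*)$. The states $\rho_*\pm\Delta_*$ are pure, so $D(\tau_*\|\omega_*)=S(\rho_*)=h(\frac12-\frac1{\sqrt6})$. The theorem follows from (\ref{D}). $\Box$

\textit{Example 2.} Without memories, the minimum for a qubit is $2$~\cite{sanchez}. Some loss relative to this value is unavoidable. Let $B_3$ be trivial, and let $AB_1B_2$ be in the state
\begin{equation*}
\sqrt{1-2\epsilon}\,|000\ra+\sqrt\epsilon\,|110\ra+\sqrt\epsilon\,|101\ra .
\end{equation*}
Similar W-like states occur in the guessing games of Ref.~\cite{otg}. The outcomes of $\sigma_1$ and $\sigma_2$ are uniform, and the corresponding conditional states of $B_1$ and $B_2$ have determinant $\epsilon^2$. Hence
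\begin{align*}
\U&=2+h(2\epsilon)-2h(\epsilon)+2h\Big(\frac{1-\sqrt{1-4\epsilon^2}}{2}\Big)\\
&=2-2\epsilon+o(\epsilon).
\end{align*}
The true minimum therefore lies strictly between $1.67$ and $2$.

\subsection{One quantum memory for each basis}

For $n=d+1$, the bound (\ref{B1}) is $\frac{d+1}{2}\log d$. In Theorem~\ref{thm3} we have $r^2=2d/(d+1)<2$ and $F(\sqrt2)<1.30$. Thus
\begin{equation}
\frac1{d+1}\sum_{i=1}^{d+1}S(M_i|B_i)>\log d-1.30 .
\end{equation}
Since $H(M_i)\leqslant\log d$, this also bounds the Holevo quantities in (\ref{B2}) for all states,
\begin{equation}
\sum_{i=1}^{d+1}\mathcal I(M_i:B_i)<1.30\,(d+1).
\end{equation}
This extends Hall's information exclusion relation for CMUBs~\cite{hall} from classical memories to separate quantum ones.

Theorem~\ref{thm3} is strictly stronger than (\ref{B1}) whenever $F(r)<\frac12\log d$. This holds for every $d\geqslant4$. Indeed, $F(r)<0.93$ for $d=4$, $F(r)\leqslant F(4/3)<1.11$ for $5\leqslant d\leqslant8$, and $F(r)<1.30$ beyond. Theorem~\ref{thm4} covers $d=2$, and the next example covers $d=3$.

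\textit{Example 3.} For a qutrit and four memories, $\chi=1/2$. The curve $\varphi$ in the proof of Theorem~\ref{thm3} meets the line $q=p/3$ at $\xi=2$, where $p=1/3$ and $Z=15/8$. Since $q\geqslant p/3$, we may apply Lemma~\ref{lem3} with $y=1/3$ for $p\leqslant1/3$ and $y=\varphi'$ afterwards. The same integration by parts gives
\begin{equation*}
D(\tau\|\omega)\leqslant F\big(\sqrt{3/2}\big)+\frac13\log\frac85+\frac{J(2)}{\ln2}<0.732 .
\end{equation*}
Hence $\U>3.41$, whereas (\ref{B1}) gives $2\log3<3.17$.

Table~\ref{tab} collects the values for small dimensions.

\begin{table}[t]
\caption{\label{tab}Bounds in bits on $\inf_\rho\sum_{i=1}^{d+1}S(M_i|B_i)$. The new lower bounds come from Theorem~\ref{thm4} for $d=2$, Example~3 for $d=3$, and Theorem~\ref{thm3} for $d\geqslant4$.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$d$ & 2 & 3 & 4 & 5 & 8\\
\hline
Lower bound (\ref{B1}) & 1.50 & 3.17 & 5.00 & 6.97 & 13.50\\
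New lower bound & 1.67 & 3.41 & 5.35 & 7.94 & 17.05\\
Upper bound $d\log d$ & 2.00 & 4.76 & 8.00 & 11.61 & 24.00
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

We have derived QMA-EURs that use all the bases jointly and hold for any number of MUBs in any dimension. For CMUBs they determine the minimum total uncertainty, for every partition among the memories, to within $2.45d$ bits. To this accuracy, the Bobs can do no better than to let the one with the most bases be maximally entangled with Alice. With one memory per basis, the state-independent bound is improved in every dimension and is asymptotically doubled.

The term of order $d$ remains undetermined when no Bob has half of the bases. Even for a qubit with three memories the exact minimum is open. It would also be useful to sharpen Theorem~\ref{thm1} for intermediate partitions in low dimensions, and to find the optimal bounds for incomplete sets of MUBs.

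\end{document}
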